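\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\ol}{\overline}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Nw}{\mathcal{N}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[H\"older estimates on annuli]{H\"older estimates for the $\db$-equation on annuli with weakly pseudoconvex holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We solve the $\db$-equation with no loss of H\"older--Zygmund regularity, in every degree and for every positive exponent, on an annulus whose outer boundary is strictly pseudoconvex and whose hole is an arbitrary pseudoconvex Lipschitz domain. In general no gain of regularity is possible. The result is dual to an estimate in the Besov spaces $B^s_{1,1}$ of the hole, which we prove for all real $s$.
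\end{abstract}

\maketitle

\section{Introduction}

\subsection{H\"older estimates and weak pseudoconvexity}
For $\alpha\in\R$ let $\Lambda^\alpha=B^\alpha_{\infty,\infty}(\C^n)$ be the H\"older--Zygmund space. For an open set $U$, let $\Lambda^\alpha(U)$ be the space of restrictions to $U$, with the quotient norm. If $U$ is a bounded Lipschitz domain and $\alpha>0$ is not an integer, this is the usual H\"older space. A form belongs to a function space if its coefficients do, and \emph{closed} always means $\db$-closed in the sense of distributions.

On a strictly pseudoconvex domain the equation $\db u=f$ can be solved with H\"older estimates (see \cite{Ker} for an early result). We will use the following version, due to Shi and Yao \cite[Theorem~1.2]{SY}: if $D\Subset\C^n$ is strictly pseudoconvex with $C^2$ boundary, $q\ge1$ and $\alpha>0$, then each closed $(0,q)$-form in $\Lambda^\alpha(D)$ equals $\db u$ for some $u\in\Lambda^{\alpha+1/2}(D)$. The open mapping theorem supplies a bound for $u$.

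Weak pseudoconvexity is not enough for results of this kind. Sibony \cite{Sib} in $\C^3$ and Berndtsson \cite{Be93} in $\C^2$ found smooth pseudoconvex domains carrying a bounded closed form with no bounded primitive. Du \cite{Du} has recently given an example with real analytic boundary. His closed forms $f_k$ are uniformly bounded and have gradient $O(k)$, while their primitives have supremum at least $ck^{1/320}$. On his domain, therefore, even the estimate
\begin{equation}\label{eq-holder}
\|u\|_{\Lambda^\alpha}\le C\|f\|_{\Lambda^\alpha}
\end{equation}
fails for small $\alpha>0$. We will show that \eqref{eq-holder} does hold on the \emph{other} side of a weakly pseudoconvex boundary.

\subsection{The $\db$-equation on annuli}
An \emph{annulus} is an open set $X=D\setminus\ol\Omega$, where $\Omega\Subset D\Subset\C^n$ and $n\ge2$. We call $D$ its \emph{envelope} and $\Omega$ its \emph{hole}.

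When both are pseudoconvex, there is a well-developed $L^2$ theory. Shaw \cite{Sh85} obtained closed range and global $C^\infty$ regularity for smooth boundaries. The $L^2$ cohomology then vanishes in degrees $1\le q\le n-2$ and is infinite dimensional in degree $n-1$ (see \cite{Ho04,Sh10}). Chakrabarti and Harrington \cite{CH} extended this to holes with $C^{1,1}$ boundary, and certain Lipschitz holes were treated in degree one in \cite{CLS}.

H\"older and uniform estimates on pseudoconcave boundaries have been obtained from integral formulas (see \cite{Hor,HL}). These require holomorphic support functions for the hole, which a weakly pseudoconvex domain need not have. The $L^2$-Sobolev theory gives H\"older estimates only with the loss of derivatives caused by the Sobolev embedding. As far as we know, the literature leaves open whether \eqref{eq-holder} holds on an annulus with a general pseudoconvex hole, even a smoothly bounded one.

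\subsection{Main results}
Write $dz=dz_1\wedge\dots\wedge dz_n$. In degree $n-1$ the following \emph{moment condition} on $f$ is needed:
\begin{equation}\label{eq-moment}
\int_X f\wedge\db h\wedge dz=0\quad\text{for each $h\in C^2_c(D)$ that is holomorphic on $\Omega$.}
\end{equation}
Our main result answers the question above.

\begin{thm}\label{thm-main}
Let $D\Subset\C^n$ be strictly pseudoconvex with $C^2$ boundary, let $\Omega\Subset D$ be pseudoconvex with Lipschitz boundary, and let $X=D\setminus\ol\Omega$. For each $\alpha>0$ there is a $C>0$ with the following property. Let $f\in\Lambda^\alpha(X)$ be a closed $(0,q)$-form, $1\le q\le n-1$, which satisfies \eqref{eq-moment} if $q=n-1$. Then there is a $u$ on $X$ with
\[
\db u=f,\qquad \|u\|_{\Lambda^\alpha(X)}\le C\|f\|_{\Lambda^\alpha(X)}.
\]
\end{thm}

In degree $n$ the same conclusion follows at once by extending $f$ to $D$. The theorem is sharp in two respects.

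\begin{prop}\label{prop-sharp}
\begin{enumerate}
\item If $q=n-1$ and $f=\db u$ with $u,f\in\Lambda^\alpha(X)$, then \eqref{eq-moment} holds.
\item If $\Omega$ is the unit polydisc, $D$ is a ball and $0<\alpha<1$, then there is an exact $(0,1)$-form in $\Lambda^\alpha(X)$ with no primitive in $\Lambda^\beta(X)$ for any $\beta>\alpha$.
\end{enumerate}
\end{prop}

In \cite{CH}, $L^2$ estimates on an annulus are shown to be dual to $W^1$ estimates on its hole. We use a duality of the same kind. Let $B^s=B^s_{1,1}(\C^n)$, and let $B^s(\Omega)$ be the space of restrictions.

\begin{thm}\label{thm-besov}
Let $\Omega\Subset\C^n$ be pseudoconvex with Lipschitz boundary, let $1\le q\le n$, and let $s\le s'$ be real. There is a $C>0$ such that each closed $(0,q)$-form $f\in B^{s'}(\Omega)$ equals $\db u$ for some $u$ with
\[
\|u\|_{B^s(\Omega)}\le C\|f\|_{B^s(\Omega)}\quad\text{and}\quad
\|u\|_{B^{s'}(\Omega)}\le C\|f\|_{B^{s'}(\Omega)}.
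\]
\end{thm}

As in Kohn's proof of global regularity \cite{Ko}, commutators will be absorbed with the help of the weight $e^{-t|z|^2}$. For this we need an $L^1$ form of H\"ormander's estimate \cite{Ho65}, valid in all degrees, whose constant tends to zero as $t\to\infty$. For a form with measure coefficients, $|f|$ denotes its total variation measure.

\begin{thm}\label{thm-L1}
Let $\Omega\Subset\C^n$ be pseudoconvex, $t>0$ and $1\le q\le n$. If $f$ is a closed $(0,q)$-form on $\Omega$ whose coefficients are finite measures, then $f=\db u$ for a form $u$ with measure coefficients such that
\[
\int_\Omega e^{-t|z|^2}|u|\le \frac{C}{\sqrt t}\int_\Omega e^{-t|z|^2}|f|,
\]
where $C$ depends only on $n$.
\end{thm}

In one variable, weighted $L^p$ estimates with $p\le2$ go back to Forn{\ae}ss and Sibony \cite{FS} and Berndtsson \cite{Be92}. Bonneau and Diederich \cite{BD} obtained $L^1$ estimates with a loss at the boundary on smoothly bounded pseudoconvex domains.

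We give a full proof of Theorem~\ref{thm-L1}. It minimizes an almost linear energy jointly over closed forms and plurisubharmonic weights. The Morrey--Kohn--H\"ormander identity bounds the antiholomorphic derivatives of a near-minimizer by an entropy-like quantity. The optimal extension theorem of \cite{Bl,GZ} then bounds that quantity by a power of the logarithm of these derivatives. The latter step plays the role of a logarithmic Sobolev inequality in the sense of Gross \cite{Gr}.

In Section~\ref{sec-dual} we deduce Theorem~\ref{thm-main} from Theorem~\ref{thm-besov} and prove Proposition~\ref{prop-sharp}. Section~\ref{sec-model} contains a weighted $L^1$ estimate on $\C^n$, which is transferred to pseudoconvex domains in Section~\ref{sec-transfer}. Theorem~\ref{thm-besov} is proved in Section~\ref{sec-besov}, and Section~\ref{sec-remarks} lists some remaining questions.

\section{Duality between the annulus and its hole}\label{sec-dual}

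\subsection{Some facts about function spaces}
We refer to \cite{Tr} for the following. The dual of $B^s$ is $\Lambda^{-s}$. Test functions are dense in $B^s$ and act on it by multiplication, translations are strongly continuous on $B^s$, and $B^{2n+3}\subset C^2$.

Give forms the Euclidean product $\ip{\cdot,\cdot}$ of their coefficients. Let $\iota_k$ be the adjoint of $d\bar z_k\wedge\,$, so that $\vartheta=-\sum\iota_k\partial_k$ is the formal adjoint of $\db$. Let $\Nw$ be convolution with the fundamental solution of $\db\vartheta+\vartheta\db=-\Delta/4$. For compactly supported $\omega$,
\begin{equation}\label{eq-newton}
\omega=\db\vartheta\Nw\omega+\vartheta\Nw\db\omega,
\end{equation}
and $\vartheta\Nw\omega$ is locally in $\Lambda^{\beta+1}$ if $\omega\in\Lambda^\beta$, for any real $\beta$.

Since $\Omega$ is Lipschitz, there are finitely many open sets $U_\nu$ covering $\ol\Omega$, open convex cones $\Gamma_\nu$, and an $r_0>0$ such that for $y\in\Gamma_\nu$ with $|y|<r_0$,
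\begin{equation}\label{eq-cones}
(U_\nu\cap\ol\Omega)-y\subset\Omega,\qquad (U_\nu\setminus\Omega)+y\subset\C^n\setminus\ol\Omega.
\end{equation}
Fix real $\chi_\nu\in C_c^\infty(U_\nu)$ with $\sum\chi_\nu^2=1$ near $\ol\Omega$. For forms of complementary degrees write $[g,h]=\int g\wedge h\wedge dz$.

\begin{lem}\label{lem-density}
\begin{enumerate}
\item If $g\in\Lambda^{-s}$ is supported in $\ol\Omega$ and $h\in B^s$, then $[g,h]$ depends only on $h|_\Omega$.
\item If $k$ and $\db k$ lie in $B^s(\Omega)$, there are $k_\epsilon\in C_c^\infty(\C^n)$ with $k_\epsilon\to k$ and $\db k_\epsilon\to\db k$ in $B^s(\Omega)$.
\end{enumerate}
\end{lem}

\begin{proof}
If $h$ vanishes on $\Omega$, then by \eqref{eq-cones} each $\chi_\nu^2h$ is a limit of translates supported away from $\ol\Omega$. This gives (1).

For (2), let $\tilde k,\tilde h\in B^s$ extend $k,\db k$, and let $\theta^\nu_\epsilon$ be mollifiers supported in $\Gamma_\nu$. Put $k_\epsilon=\sum\theta_\epsilon^\nu*(\chi_\nu^2\tilde k)$. By \eqref{eq-cones}, on $\Omega$ we have
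\[
\db k_\epsilon=\sum\theta^\nu_\epsilon*\bigl(\chi_\nu^2\tilde h+\db(\chi_\nu^2)\wedge\tilde k\bigr).
\]
Both limits follow, since $\sum\db(\chi_\nu^2)=0$ near $\ol\Omega$.
\end{proof}

\subsection{Consequences of Theorem~\ref{thm-besov}}

\begin{prop}\label{prop-support}
Let $s\le 2n+3$ and $1\le q\le n-1$. Let $g\in\Lambda^{-s}$ be a closed $(0,q+1)$-form supported in $\ol\Omega$. If $q=n-1$, assume that $[g,h]=0$ for all $h\in B^{2n+3}$ holomorphic on $\Omega$. Then $g=\db v$ on $\C^n$, where $v$ is supported in $\ol\Omega$ and $\|v\|_{\Lambda^{-s}}\le C\|g\|_{\Lambda^{-s}}$.
\end{prop}

\begin{proof}
Let $p=n-q-1$. We first show that $[g,h]=0$ for every closed $(0,p)$-form $h\in B^s(\Omega)$.

If $p\ge1$, Theorem~\ref{thm-besov} gives $h=\db k$ with $k\in B^s(\Omega)$, and $[g,h]=\lim[g,\db k_\epsilon]=0$ by Lemma~\ref{lem-density}. If $p=0$, take test functions $h_\epsilon$ with $h_\epsilon\to h$ and $\db h_\epsilon\to0$ in $B^s(\Omega)$. Theorem~\ref{thm-besov} with $s'=2n+3$ gives $b_\epsilon\in B^{2n+3}(\Omega)$ with $\db b_\epsilon=\db h_\epsilon$ and $b_\epsilon\to0$ in $B^s(\Omega)$. Hence $[g,h]=\lim[g,h_\epsilon-b_\epsilon]=0$.

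Now let $a$ be a test form of bidegree $(0,p)$ on $\C^n$, and solve $\db b=\db a$ on $\Omega$ by Theorem~\ref{thm-besov}. Then
\[
|[g,a]|=|[g,b]|\le C\|g\|_{\Lambda^{-s}}\|\db a\|_{B^s(\Omega)}.
\]
By the Hahn--Banach theorem, $\db a\mapsto[g,a]$ extends to a functional on $B^s$ bounded by $C\|g\|_{\Lambda^{-s}}\|\cdot\|_{B^s(\Omega)}$. Up to sign, the form representing this functional is the required $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\tilde f\in\Lambda^\alpha$ extend $f$ with comparable norm, and let $\chi\in C_c^\infty(D)$ equal $1$ near $\ol\Omega$. The form $g=\chi\db\tilde f\in\Lambda^{\alpha-1}$ is closed, is supported in $\ol\Omega$, and equals $\db\tilde f$ on $D$. If $q=n-1$ and $h\in B^{2n+3}$ is holomorphic on $\Omega$, then
\[
[g,h]=\pm\int_Xf\wedge\db(\chi h)\wedge dz=0
\]
by \eqref{eq-moment}. So Proposition~\ref{prop-support} applies with $s=1-\alpha$ and gives $v\in\Lambda^{\alpha-1}$.

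Put $\omega=\chi\tilde f-v$ and $u_1=\vartheta\Nw\omega\in\Lambda^\alpha(D)$. We have $\db\omega=\db\chi\wedge\tilde f$, so by \eqref{eq-newton},
\[
f_1:=\tilde f-v-\db u_1=(1-\chi)\tilde f+\vartheta\Nw(\db\chi\wedge\tilde f).
\]
The first expression shows that $f_1$ is closed on $D$, and the second that $f_1\in\Lambda^\alpha(D)$. By \cite{SY}, $f_1=\db u_2$ with $u_2\in\Lambda^\alpha(D)$. Since $v=0$ on $X$, the form $u=u_1+u_2$ solves $\db u=f$ there. Each step comes with a norm bound.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
(1) The $C^1$ form $b=\db h$ vanishes on $\Omega$. Translating each $\chi_\nu^2b$ as in \eqref{eq-cones}, we approximate $b$ in $C^1$ by forms $b_\epsilon$ compactly supported in $X$. Then $[f,b_\epsilon]=\pm[u,\db b_\epsilon]\to0$.

(2) Let $\chi$ be a test function equal to $1$ near $(0,\dots,0,1)$ and supported in a small ball about this point. On $X\cap\supp\chi$ we have $|z_n|>1$, so the principal branch of $(z_n-1)^\alpha$ is holomorphic there. Put $u_0=\chi\cdot(z_n-1)^\alpha$. Then $\db u_0\in\Lambda^\alpha(X)$. By Hartogs' theorem, every primitive of $\db u_0$ differs from $u_0$ by a function holomorphic on $D$, so it is not in $\Lambda^\beta(X)$ for $\beta>\alpha$.
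\end{proof}

\section{An estimate on $\C^n$}\label{sec-model}

\subsection{Notation and the estimate}
For $L>0$, let $\mathcal P_L$ be the set of weights $\varphi=|z|^2+\psi$, where $\psi$ is smooth and plurisubharmonic on $\C^n$ and $|\nabla\psi|\le L$. For such a weight put
\[
\|f\|=\int_{\C^n}|f|e^{-\varphi},\qquad (f,g)=\int_{\C^n}\ip{f,g}.
\]
We write $\nb f$ for the array of all the derivatives $\db_kf$. Unless stated otherwise, the constants $c,C$ and those implied by $\lesssim$ depend only on $n$.

\begin{thm}\label{thm-model}
Let $\varphi\in\mathcal P_L$ and $1\le q\le n$. If $f$ is a closed $(0,q)$-form with measure coefficients and $\|f\|<\infty$, then $f=\db u$ for a form $u$ with measure coefficients and $\|u\|\lesssim\|f\|$.
\end{thm}

The point is that the constant does not depend on $L$. Let $C_q(L)\le\infty$ be the infimum of the constants that work in degree $q$ for all $\varphi\in\mathcal P_L$. We will show that $C_1(L)$ is finite and that
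\begin{equation}\label{eq-bootstrap}
C_q(L)\lesssim\log^2(2+C_1(L)).
\end{equation}
The case $q=1$ of \eqref{eq-bootstrap} then gives $C_1(L)\lesssim1$, and the theorem follows.

\subsection{Preliminary lemmas}
Call a smooth function $W>0$ \emph{admissible} if $\log W$ is plurisubharmonic, $\|W\|<\infty$, and $\log W-\varphi$ has bounded gradient. Sums and positive multiples of admissible functions are admissible. Let $d(z)=(1+|z|^2)^{1/2}$. Since $\varphi-d(\cdot-x)$ is plurisubharmonic, the function
\begin{equation}\label{eq-adm}
z\mapsto\int e^{\varphi(z)-d(z-x)}\,d\mu(x)
\end{equation}
is admissible for each finite positive measure $\mu\neq0$. We also note that the entire function $e_x(z)=\exp(2\ip{z,x}-|x|^2+\psi(x))$ satisfies
\begin{equation}\label{eq-gauge}
|e_x(z)|e^{-\varphi(z)}=e^{-|z-x|^2+\psi(x)-\psi(z)}.
\end{equation}

\begin{lem}\label{lem-adm}
If $H$ is entire and $\|H\|<\infty$, then $|H|$ is the pointwise limit of admissible functions $V_k$ with $\limsup\|V_k\|\le\|H\|$.
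\end{lem}

\begin{proof}
Let $W_0=e^{\varphi-d}$ and $H_\theta(z)=H(\theta z)$ for $0<\theta<1$. The mean value inequality for $H/e_x$ gives $H=O(e^{\varphi})$. Hence $H_\theta/W_0$ and its gradient are bounded, and $(\delta^2W_0^2+|H_\theta|^2)^{1/2}$ is admissible for $\delta>0$. Moreover,
\[
\varphi(z/\theta)-\varphi(z)\ge(\theta^{-1}-1)(2|z|^2-L|z|)\ge-(\theta^{-1}-1)L^2/8,
\]
so $\limsup_{\theta\to1}\|H_\theta\|\le\|H\|$. Let $\theta\to1$ and $\delta\to0$.
\end{proof}

\begin{lem}\label{lem-finite}
We have $C_1(L)<\infty$.
\end{lem}

\begin{proof}
In this proof constants may depend on $L$. Take a partition of unity $\{\theta_x\}_{x\in\mathbb Z^{2n}}$ consisting of translates of one test function, with $\supp\theta_x\subset B(x,r)$. Let $f\ne0$ be a closed $(0,1)$-form and put $c_x=\int_{B(x,4r)}|f|e^{-\varphi}$.

Apply \eqref{eq-newton} to a cutoff of $f/e_x$. The second term is smooth and closed on $B(x,3r)$, so we can solve for it there. By \eqref{eq-gauge} we obtain $u_x$ on $B(x,2r)$ with $\db u_x=f$ and $\int_{B(x,2r)}|u_x|e^{-\varphi}\lesssim c_x$. Consider the closed form
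\[
f'=f-\db\sum_x\theta_xu_x=\sum_{x,y}\theta_y(u_y-u_x)\db\theta_x .
\]
The mean value inequality for the holomorphic functions $(u_y-u_x)/e_x$ gives $|f'|\lesssim W$, where $W=\sum c_xe^{\varphi-d(\cdot-x)}$. H\"ormander's theorem \cite{Ho65} with the weight $\varphi+\log W$ gives $u'$ with $\db u'=f'$ and
\[
\int|u'|^2W^{-1}e^{-\varphi}\le\int|f'|^2W^{-1}e^{-\varphi}\lesssim\|W\|.
\]
By the Cauchy--Schwarz inequality, $\|u'\|\lesssim\|W\|\lesssim\|f\|$. Take $u=u'+\sum\theta_xu_x$.
\end{proof}

\subsection{Plurisubharmonic majorants}
We use the optimal Ohsawa--Takegoshi theorem \cite{Bl,GZ} in the following form. Let $U\subset\C^n$ be a ball, $\Delta\subset\C$ a disc with center $\tau$, and $\Phi$ plurisubharmonic on $U\times\Delta$. Then each holomorphic $h$ on $U$ has a holomorphic extension $H$ from $U\times\{\tau\}$ with
\begin{equation}\label{eq-OT}
\frac1{|\Delta|}\int_{U\times\Delta}|H|^pe^{-\Phi}\le\int_U|h|^pe^{-\Phi(\cdot,\tau)},\qquad p=2.
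\end{equation}
If $\Phi$ is smooth and plurisubharmonic on $\C^{n+1}$, this also holds with $p=1$ and $U=\C^n$, by the iteration of Berndtsson and P\u{a}un \cite{BP}. Indeed, on a ball start from $H_0=h\not\equiv0$, and obtain $H_{k+1}$ from \eqref{eq-OT} with the weight $\Phi+\log|H_k|$. Let $I_k$ and $I$ be the two sides of \eqref{eq-OT} for $H_k$ and $p=1$. The Cauchy--Schwarz inequality gives $I_{k+1}\le(I\,I_k)^{1/2}$. Now use normal families, first as $k\to\infty$ and then as the ball grows.

The next lemma is a variant of Berndtsson's subharmonicity theorem \cite{Be06}. We derive it from \eqref{eq-OT} by the method of Guan and Zhou \cite{GZ}. The use of such convexity to pass from small scales to large ones is in the spirit of \cite{BL}.

\begin{lem}\label{lem-convex}
Let $d\mu=\beta e^{-\varphi}dV$ be a probability measure supported in $\{|z-x|\le r\}$. For entire $H$ and real $\tau$ put
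\[
I(H)=\int\log\frac{|H|}{\beta}\,d\mu,\qquad \|H\|_\tau=\int|H|e^{-\varphi-(e^\tau-1)|z-x|^2},
\]
and let $S(\tau)=\sup\{I(H):\|H\|_\tau\le1\}$. Then $S(\tau)\le e^\tau r^2$. If $S$ is not identically $-\infty$, it is finite and convex.
\end{lem}

\begin{proof}
The upper bound is Jensen's inequality, and $S$ is clearly nondecreasing. The function $\Phi(z,\zeta)=\varphi(z)-|z-x|^2+|e^{\zeta/2}(z-x)|^2$ is plurisubharmonic. Let $\|h\|_\tau\le1$ and let $\Delta$ be a disc centered at $\tau$. There is an extension $H_\zeta(z)$ of $h$ such that the average of $\|H_\zeta\|_{\re\zeta}$ over $\Delta$ is at most $1$. Using the subharmonicity of $\log|H_\zeta(z)|$ in $\zeta$, and then Jensen's inequality, we get
\[
I(h)\le\frac1{|\Delta|}\int_\Delta I(H_\zeta)
\le\frac1{|\Delta|}\int_\Delta\bigl(S(\re\zeta)+\log\|H_\zeta\|_{\re\zeta}\bigr)
\le\frac1{|\Delta|}\int_\Delta S(\re\zeta).
\]
Fubini's theorem applies because $\log^+(|H_\zeta|/\beta)\le|H_\zeta|/\beta$ is integrable.

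Thus $S(\re\zeta)$ has the sub-mean value property on all discs. If the monotone function $S$ is finite at one point, it is therefore finite everywhere. Its mollifications are convex, and by monotonicity so is $S$.
\end{proof}

\begin{prop}\label{prop-major}
Let $g$ be a function with $\|g\|+\|\db g\|\le K$, and let $E$ be a set with $\eta=\|1_Eg\|>0$. Put $Y=(2+C_1(L))K/\eta$. Then there are an admissible $V$ and a set $E'\subset E$ such that
\[
\|V\|\le1,\qquad\|1_{E'}g\|\ge\eta/8,\qquad |g|\le\eta\,e^{C\log^2Y}\,V\ \text{ on }E'.
\]
\end{prop}

\begin{proof}
We may assume that $\eta=1$. Let $t=(C_0Y)^2$, where $C_0$ is a large constant. Tile $\C^n$ by cubes $Q_x$ with centers $x$ and side $t^{-1/2}$, and put $\gamma_x=e^{-(t-1)|z-x|^2}$. Then $\sum\gamma_x\lesssim1$, and $\gamma_x\gtrsim1$ on $Q_x$.

In the variable $\zeta=\sqrt t\,(z-x)$, the weight $\varphi-\log\gamma_x$ differs by a pluriharmonic function from $|\zeta|^2+\psi(x+\zeta/\sqrt t)$, which is in $\mathcal P_L$. Solving $\db u=\db g$ with this weight, we find entire functions $h_x$ with
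\[
d_x:=\|\gamma_x(g-h_x)\|\le(2+C_1(L))\,t^{-1/2}\|\gamma_x\db g\|.
\]
Hence $\sum d_x\lesssim1/C_0$ and $\sum\|\gamma_xh_x\|\lesssim K$. Let
\[
E_x=\{z\in E\cap Q_x:|g-h_x|<|g|/2\},\qquad\eta_x=\|1_{E_x}g\|.
\]
The rest of $E\cap Q_x$ contributes $O(d_x)$ to $\|1_Eg\|$, so $3/4\le\sum\eta_x\le1$ if $C_0$ is large. For small $c$, the indices with $\eta_x\le c\|\gamma_xh_x\|/K$ contribute at most $1/4$ to this sum. From the other indices choose a finite set $\mathcal X$ with $\sum_{\mathcal X}\eta_x\ge1/3$.

For $x\in\mathcal X$, apply Lemma~\ref{lem-convex} with $\beta=1_{E_x}|g|/\eta_x$, and put $\tau=\log t$. Testing with $h_x/\|\gamma_xh_x\|$ gives $S(\tau)\ge\log(c/2K)$, while $S(\tau+1)\le C$. By convexity,
\[
S(0)\ge S(\tau)-\tau\bigl(S(\tau+1)-S(\tau)\bigr)>-C\log^2Y.
\]
So there is an entire $H_x$ with $\|H_x\|\le1$ and $I(H_x)\ge-C\log^2Y$. Since $\int\log^+(|H_x|/\beta)\,d\mu\le1$, Chebyshev's inequality shows that $|g|\le e^{C\log^2Y}\eta_x|H_x|$, with a larger $C$, on a subset of $E_x$ of $\mu$-measure at least $1/2$.

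Thus $V_0=\sum_{\mathcal X}\eta_x|H_x|$ has $\|V_0\|\le1$, and $0<|g|\le e^{C\log^2Y}V_0$ on a set $E''\subset E$ with $\|1_{E''}g\|\ge1/6$. Approximate $V_0$ by admissible functions $V_k$ using Lemma~\ref{lem-adm}, and take $V=V_k/2$ with $k$ large.
\end{proof}

\subsection{A nonlinear form of the basic estimate}
Fix an admissible $W$ and a smooth function $\kappa$ on $[0,\infty)$ such that
\begin{equation}\label{eq-kappa}
0<\kappa_0\le\kappa\le1,\qquad-2\kappa\le\kappa'\le\epsilon,\qquad\kappa=1\text{ near }\infty,
\end{equation}
where $\kappa_0,\epsilon$ are positive constants. Let $\Theta(\rho)=\int_0^\rho\kappa$. To a $(0,q)$-form $f$ we associate the functions
\begin{equation}\label{eq-Psi}
R=(|f|^2+W^2)^{1/2},\qquad\rho=\log(R/W),\qquad\Psi=\varphi+\log R-\Theta(\rho).
\end{equation}
In formulas involving $f$, the symbol $\kappa$ stands for $\kappa(\rho)$. Let $\Hi_W=L^2(W^{-1}e^{-\varphi})$, and let $\Hi_W^1$ consist of the $f$ for which $\nabla f$ and $(1+|z|)f$ are in $\Hi_W$. By the last condition in \eqref{eq-kappa}, $e^{-\Psi}$ is comparable to $W^{-1}e^{-\varphi}$, with constants depending on $\kappa$.

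\begin{prop}\label{prop-basic}
Let $f\in\Hi^1_W$ be closed, and let $v=e^\Psi\vartheta(e^{-\Psi}f)$. Then
\begin{equation}\label{eq-basic}
\int\Bigl(|f|^2+\frac\kappa4|\nb f|^2\Bigr)e^{-\Psi}
\le\int\Bigl(\frac2\kappa|v|^2+\epsilon\sum_k|\partial_kf-2f\,\partial_k\log W|^2\Bigr)e^{-\Psi}.
\end{equation}
\end{prop}

\begin{proof}
The form $v=\vartheta f+\sum(\partial_k\Psi)\iota_kf$ is a linear combination of the components of $\nabla f$ and $(1+|z|)f$, with coefficients that are bounded continuous functions of $(z,f)$. So both sides of \eqref{eq-basic} are continuous on $\Hi_W^1$. By density it suffices to prove \eqref{eq-basic} for test forms $f$, not necessarily closed, up to an error $O(\int|\db f||\nb f|e^{-\Psi})$.

Let $T_{kl}=\ip{\iota_kf,\iota_lf}$. This Hermitian matrix satisfies $0\le T\le|f|^2\,\mathrm{Id}$ and has trace $q|f|^2$. The Morrey--Kohn--H\"ormander identity \cite{Ho65} for the smooth weight $\Psi$ is
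\begin{equation}\label{eq-MKH}
\int(|\db f|^2+|v|^2)e^{-\Psi}=\int\Bigl(|\nb f|^2+\sum_{k,l}T_{kl}\,\partial_k\db_l\Psi\Bigr)e^{-\Psi}.
\end{equation}
Write $\Psi=\varphi+\Phi(z,f(z))$, where $\Phi(z,y)=\log R-\Theta(\rho)$ with $y$ in place of $f$. The Hessian of $\varphi$ contributes at least $|f|^2$ to the integrand.

Let $\mathcal L$ be the Levi form of $\Phi$ in the variables $(z,y)$, and let $\mathbf e_k$ be the coordinate vectors of $\C^n$. The chain rule gives
\begin{equation}\label{eq-chain}
\begin{split}
\partial_k\db_l[\Phi(z,f)]={}&\mathcal L\bigl((\mathbf e_k,\partial_kf),(\mathbf e_l,\partial_lf)\bigr)
-\mathcal L\bigl((0,\db_lf),(0,\db_kf)\bigr)\\
&+\partial_kA_l+\db_l\ol{A_k},
\end{split}
\end{equation}
where
\[
A_l=\Phi_y\cdot\db_lf=\frac{(1-\kappa)b_l}{2R^2},\qquad b_l=\ip{\db_lf,f}.
\]
Put $x=|f|^2/R^2\in[0,1]$. Write $|\nb f|^2=P^2+Q^2$, where $P$ and $Q$ come from the components of the $\db_lf$ orthogonal and parallel to $f$, so that $|b|=|f|Q$. We estimate the contributions of the terms of \eqref{eq-chain} to the integrand in \eqref{eq-MKH}.

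\emph{The first term.} We have
\[
i\partial\db\Phi=(1-\kappa)\,i\partial\db\log R+\kappa\,i\partial\db\log W-\kappa'\,i\partial\rho\wedge\db\rho,
\]
and $\log R$ and $\log W$ are plurisubharmonic in $(z,y)$. Also
\[
\partial\rho(\mathbf e_k,\partial_kf)=\frac{\ip{\partial_kf-2f\,\partial_k\log W,f}}{2R^2}.
\]
So this term contributes at least $-\epsilon\sum|\partial_kf-2f\,\partial_k\log W|^2$.

\emph{The second term.} Since $-\kappa'\le2\kappa$,
\[
\mathcal L\bigl((0,\xi),(0,\xi)\bigr)\le\frac{1-\kappa}{2R^2}\Bigl(|\xi|^2-\frac{|\ip{\xi,f}|^2}{R^2}\Bigr)+\frac{\kappa\,|\ip{\xi,f}|^2}{2R^4}.
\]
The right side is a nonnegative Hermitian form and $T\le|f|^2\,\mathrm{Id}$. So this term contributes at least
\[
-\tfrac12(1-\kappa)\,x\bigl(P^2+(1-x)Q^2\bigr)-\tfrac12\kappa\,Q^2.
\]

\emph{The last two terms.} From $\sum_kd\bar z_k\wedge\iota_l\db_kf=\db_lf-\iota_l\db f$ we get
\[
e^\Psi\sum_k\partial_k(T_{kl}e^{-\Psi})=-\ip{v,\iota_lf}+\ol{b_l}-\ip{f,\iota_l\db f}.
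\]
After integration by parts these terms contribute $-2\re\sum_lA_l$ times this expression. Up to the permitted error, this is at least $-(1-\kappa)xQ^2-|v||\nb f|$.

Since $x(3-x)/2\le1$ on $[0,1]$, the negative terms containing $P^2$ and $Q^2$ add up to at least $-(1-\kappa/2)|\nb f|^2$. Finally $|v||\nb f|\le\frac\kappa4|\nb f|^2+\frac1\kappa|v|^2$, and \eqref{eq-basic} follows.
\end{proof}

The weight $\Psi$ is the one that occurs in the Euler--Lagrange equation of the energy
\begin{equation}\label{eq-energy}
\En(f,W)=\int W\,G(R/W)\,e^{-\varphi},\qquad G(x)=1+\int_1^xe^{\Theta(\log y)}dy.
\end{equation}
Because $0\le\kappa\le1$, the function $G$ is convex, and for $x\ge1$,
\[
x\le G(x)\le(1+x^2)/2,\qquad xG'(x)\le2G(x).
\]
In particular $\|R\|\le\En(f,W)$.

\begin{prop}\label{prop-min}
Let $a$ be a test form with $|\vartheta a|\le e^{-\varphi}$, and let $N\ge1$. Suppose that the infimum of $\En(\cdot,W)$ over the closed $f\in\Hi_W$ with $\re(f,a)=N$ is at most $10$. Then it is attained, and the minimizer lies in $\Hi^1_W$ and satisfies
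\begin{equation}\label{eq-min}
\int\Bigl(|f|^2+\frac\kappa4|\nb f|^2\Bigr)\frac{e^{-\varphi}}R\le\frac{800}{N^2}\,\|R/\kappa\|+C'\epsilon,
\end{equation}
where $C'$ depends only on $\varphi$, $W$, $a$ and $\kappa_0$.
\end{prop}

\begin{proof}
The energy is convex, continuous and coercive on $\Hi_W$, so a minimizer $f$ exists. There is a real $\lambda$ such that
\begin{equation}\label{eq-EL}
(e^{-\Psi}f,g)=\lambda(a,g)\quad\text{for all closed }g\in\Hi_W.
\end{equation}
Taking $g=f$ gives $\lambda N=\int|f|^2e^{-\Psi}\le2\En(f,W)\le20$. Taking $g$ to be $\db$ of a test form gives $v=\lambda e^\Psi\vartheta a$. Since $e^{-\Psi}\ge e^{-\varphi}/R$, it follows that
\begin{equation}\label{eq-v}
|v|^2e^{-\Psi}\le400N^{-2}Re^{-\varphi}.
\end{equation}
As $\nabla\log W=O(1+|z|)$, the estimate \eqref{eq-min} will follow from \eqref{eq-basic} once we show that
\begin{equation}\label{eq-reg}
\int\bigl(|\nabla f|^2+|z|^2|f|^2\bigr)e^{-\Psi}\le C'.
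\end{equation}

We use difference quotients. Put $F=e^{-|z|^2}f$, $\tilde a=e^{|z|^2}a$ and $\sigma=e^{2|z|^2-\Psi}$. With $\widetilde W=e^{-|z|^2}W$ we have
\[
\sigma=e^{-\psi}\,\widetilde W^{-1}e^{\Theta(\rho)-\rho},\qquad\rho=\tfrac12\log\bigl(1+|F|^2/\widetilde W^2\bigr).
\]
Regarded as a function $\sigma(z,F)$, it has the following properties.
\begin{itemize}
\item It depends on $F$ only through $|F|$, and $|\nabla_z\log\sigma|\le C'$.
\item The differential of $F\mapsto\sigma F$ is symmetric, with eigenvalues between $\kappa_0\sigma$ and $\sigma$.
\item It is comparable to $\sigma_0=\sigma(z,0)$, with constants depending on $\kappa$.
\end{itemize}

For $h\in\C^n$ let $\tau_hF(z)=e^{-2i\im\ip{z,h}}F(z+h)$. This operator is unitary on $L^2$, with inverse $\tau_{-h}$, and is bounded on $L^2(\sigma_0^{\pm1})$. In terms of $f$ it is
\begin{equation}\label{eq-translate}
f\mapsto e^{-2\ip{z,h}-|h|^2}f(z+h),
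\end{equation}
so it preserves closedness. Testing \eqref{eq-EL} with $g=e^{|z|^2}(\tau_{-h}-1)(\tau_h-1)F$ gives, for $|h|\le1$,
\begin{equation}\label{eq-dq}
\bigl|\bigl((\tau_h-1)(\sigma F),(\tau_h-1)F\bigr)\bigr|=\lambda\bigl|\bigl((\tau_{-h}-1)(\tau_h-1)\tilde a,F\bigr)\bigr|\le C'|h|^2.
\end{equation}
Now $\tau_h(\sigma F)=\sigma(z+h,\tau_hF)\,\tau_hF$. So \eqref{eq-dq} and the listed properties give $\int\sigma_0|\tau_hF-F|^2=O(|h|^2)$, with a constant that may depend on $\kappa$.

Let $Z$ be the generator of the group $t\mapsto\tau_{th}$, where $|h|=1$. We have just shown that $ZF\in L^2(\sigma_0)$. By the chain rule,
\[
|Z(\sigma F)|\le\sigma(|ZF|+C'|F|),\qquad\re\ip{Z(\sigma F),ZF}\ge\kappa_0\sigma|ZF|^2-C'\sigma|F||ZF|.
\]
Hence the difference quotients of $F$ and $\sigma F$ converge in $L^2(\sigma_0)$ and $L^2(\sigma_0^{-1})$ respectively. Passing to the limit in \eqref{eq-dq}, and using $\int\sigma|F|^2\le20$, we obtain $\int\sigma|ZF|^2\le C'$.

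By \eqref{eq-translate}, $Z$ acts on $f$ as $\sum\bigl(h_k\partial_k+\bar h_k(\db_k-2z_k)\bigr)$. Therefore
\[
\partial_kf,\qquad(\db_k-2z_k)f,\qquad\sigma^{-1}\partial_k(\sigma f)
\]
have norm at most $C'$ in $L^2(e^{-\Psi})$. So does $v$, by \eqref{eq-v}. The closedness of $f$ and the definition of $v$ give
\begin{align*}
2\sum z_k\,d\bar z_k\wedge f&=-\sum d\bar z_k\wedge(\db_k-2z_k)f,\\
2\sum\bar z_k\,\iota_kf&=v+\sigma^{-1}\sum\iota_k\partial_k(\sigma f).
\end{align*}
The squared lengths of the two left sides add up to $4|z|^2|f|^2$. This proves \eqref{eq-reg}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm-model}}
Fix $\varphi\in\mathcal P_L$ and a test form $a$ of bidegree $(0,q)$ with $|\vartheta a|\le e^{-\varphi}$. Let $N<\infty$ be the supremum of $\re(f,a)$ over closed forms $f$ with measure coefficients and $\|f\|\le1$. We will show that
\begin{equation}\label{eq-N}
N\lesssim\log^2(2+C_1(L)).
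\end{equation}
This says that $|(f,a)|\lesssim\log^2(2+C_1(L))\,\|f\|\sup(e^\varphi|\vartheta a|)$ for all closed $f$ and all test forms $a$. The Hahn--Banach and Riesz theorems then give \eqref{eq-bootstrap}, which together with Lemma~\ref{lem-finite} proves the theorem. We may assume that $N\ge1$.

\emph{Step 1: the choice of energy.} Take a closed $f_1$ with $\|f_1\|\le1$ and $\re(f_1,a)>3N/4$. Average its translates \eqref{eq-translate} against a smooth probability density supported near $h=0$, and multiply by a constant. This gives a smooth closed $f_0$ with $\|f_0\|\le2$ and $\re(f_0,a)=N$. Moreover $|f_0|\le AW_1$ for some constant $A$, where $W_1$ is the function \eqref{eq-adm} for $\mu=e^{-\varphi}|f_1|$, normalized so that $\|W_1\|=1$.

Choose $0<\kappa_0<1$ so small that $3e(1+A)^{\kappa_0}\le9$, and set
\[
\kappa_*(\rho)=\kappa_0+\frac{1-\kappa_0}{(1+\rho)^2}.
\]
Define $G_*$ and $\En_*$ by \eqref{eq-energy} with $\kappa_*$ in place of $\kappa$. Then $G_*(x)\le e\,x^{1+\kappa_0}$, so $\En_*(f_0,W_1)\le9$. Let $m\le9$ be the infimum of $\En_*(f,W)$ over all admissible $W$ and all closed $f\in\Hi_W$ with $\re(f,a)=N$.

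\emph{Step 2: a regular near-minimizer.} Choose such a pair $(f_2,W)$ with $\En_*(f_2,W)<m+\kappa_0^2$. Let $\theta$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[3,\infty)$, with $0\le\theta'\le1$. Then
\[
\kappa(\rho)=\kappa_*(\rho)+(1-\kappa_*(\rho))\,\theta(\epsilon\rho)
\]
satisfies \eqref{eq-kappa}. Its energy $\En$ is at least $\En_*$, and $\En(f_2,W)\to\En_*(f_2,W)$ as $\epsilon\to0$ by dominated convergence. For small $\epsilon$, Proposition~\ref{prop-min} thus gives a minimizer $f$ of $\En(\cdot,W)$ with
\begin{equation}\label{eq-near}
\En_*(f,W)\le\En(f,W)\le m+\kappa_0^2\le10.
\end{equation}
Since $C'$ does not depend on $\epsilon$, we may also assume that $C'\epsilon\le N^{-2}$.

Let $R,\rho$ be as in \eqref{eq-Psi} for this pair, and put
\[
M=\|R/\kappa_*(\rho)\|<\infty.
\]
The definition of $N$ gives $1\le\|f\|\le M$. The right side of \eqref{eq-min} is therefore $O(M/N^2)$. By the Cauchy--Schwarz inequality,
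\begin{equation}\label{eq-NM}
1\le\|f\|^2\lesssim M/N^2,\qquad\|\nb f\|^2\lesssim M^2.
\end{equation}

\emph{Step 3: the distribution of $\rho$.} For $r\ge1$ let $\eta(r)=\|1_{\{\rho>r\}}R\|\le10$, and put $Y_0=20(2+C_1(L))M$. We claim that
\begin{equation}\label{eq-tail}
\eta(r)\lesssim\min\bigl(1,Y_0e^{-c\sqrt r}\bigr)+\kappa_0^2r^2.
\end{equation}
Fix $r$ with $\eta=\eta(r)>0$. On $\{\rho>r\}$ we have $R\le2|f|$. So there are a coefficient $g$ of $f$ and a set $E\subset\{\rho>r\}$ such that $|f|\lesssim|g|$ on $E$ and $\|1_Eg\|\gtrsim\eta$. By \eqref{eq-NM}, $\|g\|+\|\db g\|\lesssim M$. Proposition~\ref{prop-major} now gives an admissible $V$ with $\|V\|\le1$ and a set $E'\subset E$ with
\[
\|1_{E'}f\|\gtrsim\eta,\qquad|f|\le e^\ell V\text{ on }E',\qquad\text{where }\ell=C_0\log^2(Y_0/\eta).
\]
Here $C_0$ is any sufficiently large constant. If $r<2\ell+3$, then $\eta\le Y_0e^{-c\sqrt r}$ and \eqref{eq-tail} holds.

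Suppose that $r\ge2\ell+3$. We compare $W$ with the admissible function $W'=W+e^{-\ell}V$, noting that $f\in\Hi_{W'}$. On $E'$ we have
\[
|f|/W'\le e^{2\ell},\qquad|f|/W\ge e^r/2\ge4e^{2\ell}.
\]
The energy density can be written as
\[
W\,G_*(R/W)=W+|f|\,h(|f|/W),\qquad h(t)=\int_0^1\gamma(ty)\,dy,
\]
where $\gamma(t)=\frac{d}{dt}G_*(\sqrt{1+t^2})$ is increasing. So $h$ is increasing. Since $\kappa_*(\rho)\ge(1+\rho)^{-2}$, for $t\ge1$ we have
\[
h(4t)-h(t)\ge\tfrac12\bigl(\gamma(2t)-\gamma(t)\bigr)\gtrsim(1+\log t)^{-2}.
\]
It follows that
\[
m\le\En_*(f,W')\le\En_*(f,W)+e^{-\ell}-c\,\eta/\ell^2,
\]
with $c$ independent of $C_0$. As $Y_0/\eta\ge\max(4,1/\eta)$, we can fix $C_0$ so large that $e^{-\ell}\le c\,\eta/(2\ell^2)$. Then \eqref{eq-near} gives $\eta\lesssim\kappa_0^2\ell^2\le\kappa_0^2r^2$, which proves \eqref{eq-tail}.

\emph{Step 4: conclusion.} We have $1/\kappa_*(\rho)\le\min((1+\rho)^2,1/\kappa_0)$. So by \eqref{eq-tail},
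\[
M\lesssim1+\int_1^{\kappa_0^{-1/2}}r\,\eta(r)\,dr\lesssim\log^4Y_0\lesssim\log^4(2+C_1(L))+\log^4M.
\]
Hence $M\lesssim\log^4(2+C_1(L))$. Since $N^2\lesssim M$ by \eqref{eq-NM}, this proves \eqref{eq-N}. \qed

\section{Proof of Theorem~\ref{thm-L1}}\label{sec-transfer}
After a dilation we may assume that $t=1$. By weak compactness of measures, it suffices to solve the equation, with a uniform bound, in the interior of each compact $\mathcal O(\Omega)$-convex set $K$. We follow Oka's device of lifting $K$ to a polynomially convex set.

\subsection{The lifted compact set}
Take $\chi_1\in C_c^\infty(\Omega)$ equal to $1$ near $K$, with $0\le\chi_1\le1$. Let $m=2n+1$. By the embedding theorem for Stein manifolds (see \cite{HoBook}), there is a proper holomorphic map $p:\Omega\to\C^m$. Multiplying it by a small constant, we may assume that $p$ and its derivative are bounded by $1$ on $K$. Put
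\[
K_r=\{(z,w)\in\C^{n+m}:z\in K,\ |w-p(z)|\le r\}.
\]
The graph of $p$ is a closed submanifold of $\C^{n+m}$, so $K_0$ is polynomially convex by Cartan's Theorems A and B. Hence we can fix $0<r\le1$ so that the polynomial hull of $K_r$ lies in $\Omega\times\C^m$. By the Oka--Weil theorem this hull lies in the $\mathcal O(\Omega\times\C^m)$-hull of $K_r$, which is $K_r$. So $K_r$ is polynomially convex.

Let $\chi(z,w)=\chi_1(z)\chi_2((w-p(z))/r)$, where $0\le\chi_2\le1$ is a test function equal to $1$ near $\{|w|\le1\}$ and supported in $\{|w|<2\}$. Choose finitely many polynomials $P_i$ with $\max|P_i|<1$ on $K_r$ and $\max|P_i|>1$ on $\supp\db\chi$. Let $\psi$ be a fine mollification of
\[
\max\bigl(0,\ \max_i\log|P_i|,\ |(z,w)|-A\bigr),
\]
with $A$ large. Then $\psi\ge0$ is smooth and plurisubharmonic, has bounded gradient, vanishes on $K_r$, and is positive on $\supp\db\chi$.

\subsection{Completion of the proof}
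Regard $f$ as a form on $\Omega\times\C^m$ independent of $w$. We apply Theorem~\ref{thm-model} on $\C^{n+m}$ with the weights $\varphi_k=|z|^2+|w|^2+k\psi$, and write $\|\cdot\|_k$ for the corresponding norms.

The form $\db(\chi f)=\db\chi\wedge f$ is closed and its norm tends to $0$. So there are $g_k$ with $\db g_k=\db(\chi f)$ and $\|g_k\|_k\to0$. A second application gives $u_k$ with
\[
\db u_k=\chi f-g_k,\qquad\|u_k\|_k\lesssim r^{2m}\int_\Omega e^{-|z|^2}|f|+o(1).
\]
On $K_r$ we have $\varphi_k\le|z|^2+4$. A weak limit $\tilde u$ of the $u_k$ therefore solves $\db\tilde u=f$ in the interior of $K_r$, and there $\int e^{-|z|^2}|\tilde u|\lesssim r^{2m}\int_\Omega e^{-|z|^2}|f|$.

Pull $\tilde u$ back by the map $(z,w)\mapsto(z,w+p(z))$. This map preserves volume and $f$, and its derivative is bounded by $2$ over $K$. Discard the terms containing some $d\bar w_i$, and integrate in $w$ against a smooth probability density of size $O(r^{-2m})$ supported in $\{|w|<r\}$. The result solves $\db u=f$ in the interior of $K$ with the required bound. \qed

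\section{Proof of Theorem~\ref{thm-besov}}\label{sec-besov}

\subsection{A Littlewood--Paley decomposition on $\Omega$}
We use a variant of Rychkov's decomposition \cite{Ry}, which was also applied to the $\db$-equation in \cite{SY}. Let $U_\nu,\Gamma_\nu,\chi_\nu$ be as in \eqref{eq-cones}, and fix an integer $m>\max(|s|,|s'|)$. For each $\nu$ choose $\omega\in C_c^\infty(\Gamma_\nu)$ with integral $1$ and with vanishing moments of orders $1,\dots,m$. Put $\omega_j=2^{2nj}\omega(2^j\cdot)$.

Let $t\ge1$ be a parameter, and let $J$ be a large integer with $2^J\ge t$. Let $A_J^\nu$ and $S_J^\nu$ be convolution with $\omega_J$ and $3\omega_J-2\omega_J*\omega_J$. For $j>J$, let $A_j^\nu$ and $S_j^\nu$ be convolution with $\omega_j-\omega_{j-1}$ and with
\[
3(\omega_j+\omega_{j-1})-2(\omega_j*\omega_j+\omega_j*\omega_{j-1}+\omega_{j-1}*\omega_{j-1}).
\]
For $j>J$ both kernels have vanishing moments of orders $0,\dots,m$. The sum $\sum_{j=J}^kS_j^\nu A_j^\nu$ is convolution with $3\omega_k*\omega_k-2\omega_k*\omega_k*\omega_k$, so it tends to the identity.

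All these kernels are supported in $\Gamma_\nu$. Let $\chi$ be smooth with support in $\supp\chi_\nu$. By \eqref{eq-cones}, if $J$ is large then the restrictions of $A_j^\nu(\chi F)$ and $\chi S_j^\nu F$ to $\Omega$ depend only on $F|_\Omega$. Thus for $f\in B^s(\Omega)$,
\begin{equation}\label{eq-repro}
f=\sum_\nu\sum_{j\ge J}\chi_\nu S_j^\nu F_{\nu,j}\ \text{ on }\Omega,\qquad F_{\nu,j}=A_j^\nu(\chi_\nu f)|_\Omega.
\end{equation}
Put
\[
|F|_t=\int_\Omega e^{-t|z|^2}|F|,\qquad\|f\|_{s,t}=\sum_\nu\sum_{j\ge J}2^{js}|F_{\nu,j}|_t.
\]
We need two standard estimates for kernels with vanishing moments (see \cite{Ry}), whose constants are allowed to depend on $t$ and $J$. First, $\|f\|_{s,t}\le C\|f\|_{B^s(\Omega)}$. Second, if $F_j$ are measures on $\Omega$, extended by zero, and $\sum2^{js}|F_j|_t<\infty$, then $\sum S_j^\nu F_j$ converges in $B^s$ and has norm at most $C\sum2^{js}|F_j|_t$. Together with \eqref{eq-repro}, they show that $\|\cdot\|_{s,t}$ is an equivalent norm on $B^s(\Omega)$. The same holds for $s'$.

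The next estimate, in contrast, is uniform in $t$.

\begin{lem}\label{lem-ortho}
Let $\chi$ be smooth and supported in $\supp\chi_\mu\cap\supp\chi_\nu$. There is a $C>0$, independent of $t$ and $J$, such that for all $j,k\ge J$ and all finite measures $F$ on $\Omega$,
\[
|A_k^\mu(\chi S_j^\nu F)|_t\le C\,2^{-m|j-k|}\,|F|_t.
\]
\end{lem}

\begin{proof}
Extend $F$ by zero and let $i=\min(j,k)$. If $\mathbf a_k,\mathbf s_j$ are the two convolution kernels, the operator has the kernel
\[
\int\mathbf a_k(z-y)\,\chi(y)\,\mathbf s_j(y-\zeta)\,dV(y),
\]
which vanishes unless $|z-\zeta|\le C2^{-i}$. It is bounded by $C2^{2ni}2^{-m|j-k|}$. This is clear for $j=k$. For $j\ne k$, the kernel with the larger index has vanishing moments, and we expand the product of the other two factors by Taylor's formula. Finally, $\Omega$ is bounded and $t2^{-i}\le1$, so $e^{-t|z|^2}\le Ce^{-t|\zeta|^2}$ on the support of the kernel.
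\end{proof}

\subsection{The iteration}
From here on $C$ is independent of $t$ and $J$. Let $f\in B^{s'}(\Omega)$ be closed. Then $\db F_{\nu,j}=A_j^\nu(\db\chi_\nu\wedge f)$ on $\Omega$. Substituting \eqref{eq-repro} and using Lemma~\ref{lem-ortho}, we get
\begin{equation}\label{eq-comm}
\sum_{\nu,j}2^{js}|\db F_{\nu,j}|_t\le C\|f\|_{s,t}.
\end{equation}
Apply Theorem~\ref{thm-L1} in degree $q+1$ and then in degree $q$. It gives forms $E_{\nu,j}$ and $V_{\nu,j}$ on $\Omega$ such that
\begin{align*}
\db E_{\nu,j}&=\db F_{\nu,j},& |E_{\nu,j}|_t&\le Ct^{-1/2}|\db F_{\nu,j}|_t,\\
\db V_{\nu,j}&=F_{\nu,j}-E_{\nu,j},& |V_{\nu,j}|_t&\le Ct^{-1/2}\bigl(|F_{\nu,j}|_t+|\db F_{\nu,j}|_t\bigr).
\end{align*}
If $q=n$ we take $E_{\nu,j}=0$. Put $u_1=\sum\chi_\nu S_j^\nu V_{\nu,j}$. By \eqref{eq-repro}, on $\Omega$ we have
\[
f-\db u_1=\sum_{\nu,j}\bigl(\chi_\nu S_j^\nu E_{\nu,j}-\db\chi_\nu\wedge S_j^\nu V_{\nu,j}\bigr).
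\]
Lemma~\ref{lem-ortho} and \eqref{eq-comm} now give
\[
\|u_1\|_{s,t}+\|f-\db u_1\|_{s,t}\le Ct^{-1/2}\|f\|_{s,t}.
\]
The same $u_1$ satisfies this inequality with $s'$ in place of $s$, by the same argument.

Fix $t$ so large that $Ct^{-1/2}\le1/2$ for both exponents. The form $f-\db u_1$ is closed, so we may repeat the construction with it to obtain $u_2$, and so on. The series $u=\sum u_k$ converges geometrically in both norms, and $\db u=f$. This proves Theorem~\ref{thm-besov}, and with it Theorem~\ref{thm-main}. \qed

\section{Remarks and further questions}\label{sec-remarks}
\begin{enumerate}
\item Strict pseudoconvexity of the envelope was used only to solve $\db u_2=f_1$ on $D$. So Theorem~\ref{thm-main} holds, for given $\alpha$ and $q$, with any bounded envelope on which \eqref{eq-holder} holds. Proposition~\ref{prop-support} involves no envelope and covers negative H\"older exponents as well.

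\item Our argument does not give sup-norm estimates on $X$, because it treats each dyadic frequency separately. We do not know whether they hold for every smooth pseudoconvex hole.

\item The solutions come from the Hahn--Banach theorem, and we do not claim that they depend linearly on $f$. It would be interesting to know whether a bounded linear solution operator exists in every degree.
\end{enumerate}

\end{document}
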